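\documentclass[oneside,11pt]{amsart}
\usepackage[margin=2.99cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem} \setlist{nosep}
\usepackage[breaklinks,unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\subhead}[1]{\par\medskip\noindent\textbf{#1.}\ }

\DeclareMathOperator{\dist}{\mathsf{d}}
\DeclareMathOperator{\Dist}{\mathsf{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\isom}{Isom}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Constructing hyperbolic spaces from geodesic triangles}
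\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Petyt--Zalloum and Zbinden that every geodesic space maps equivariantly to a hyperbolic space detecting exactly its strongly contracting quasigeodesics. The space is obtained by coning off the geodesics that join matching points on the sides of triangles, and its definition does not mention contraction.

As applications, we recover the accompanying results on WPD elements and stable subgroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Many spaces that are far from hyperbolic still have some negatively-curved directions, in the form of \emph{strongly contracting} geodesics. Projection complexes convert finitely many orbits of these into an action on a hyperbolic space \cite{BBF}, and for CAT(0) spaces the curtain model sees all of them at once \cite{PSZ}. Petyt--Zalloum \cite{PZ}, and simultaneously Zbinden \cite{Zb}, showed that every geodesic space has a hyperbolic model with the latter property.

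Both of their constructions begin by locating the contracting segments of the space at every scale, and work is then needed to see that the result is hyperbolic. In this article we start from the other end. We force all triangles to be thin, and find that the directions that survive are exactly the strongly contracting ones.

\begin{construction} \label{constr:main}
Let $(S,\dist)$ be a geodesic space. A \emph{rung} is a geodesic joining two points of a geodesic triangle that have the same image in the comparison tripod. The \emph{rung graph} $X$ has vertex set $S$, with an edge between two points whenever they lie on a common rung or are at distance at most~1.
\end{construction}

For example, the rung graph of the euclidean plane is a complete graph. In a hyperbolic space rungs have bounded length, so $X$ is quasiisometric to $S$.

\subsection{The rung graph}

Our main result is the first theorem of \cite{PZ}, with the rung graph in the role of their \emph{hyperbolic core}. The precise statement is Theorem~\ref{thm:main}. Like \cite[Thm~6.8]{PZ}, it covers all quasigeodesics and does not assume that $S$ is proper.

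\begin{introthm} \label{introthm:main}
There is a universal constant $\delta$ such that the rung graph $X$ of every geodesic space $S$ is $\delta$--hyperbolic. The inclusion $\pi:S\to X$ is $\isom S$--equivariant and coarsely Lipschitz. A quasigeodesic $\alpha$ of $S$ is strongly contracting if and only if $\pi\alpha$ is a quasigeodesic, and both implications are quantitative.
\end{introthm}

The two consequences for groups that accompany this theorem in \cite{PZ} follow quickly; see Corollaries~\ref{cor:wpd} and~\ref{cor:stable}.

\begin{introthm} \label{introthm:wpd}
If $G$ acts properly on $S$, then the elements of $G$ that are loxodromic on $X$ are precisely the strongly contracting ones, and all of them are WPD.
\end{introthm}

\begin{introthm} \label{introthm:stable}
If $G$ acts properly coboundedly on $S$, and Morse geodesics of $S$ are quantitatively strongly contracting, then the stable subgroups of $G$ are precisely the finitely generated subgroups whose orbit maps to $X$ are quasiisometric embeddings.
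\end{introthm}

\subhead{On the work of Petyt--Zalloum and Zbinden}
In \cite{PZ}, contracting segments define curtains, and chains of curtains define a metric on a space of ultrafilters for each scale. The core is a weighted sum of these metrics, and its hyperbolicity comes from a general theory of gluable, separated systems of walls.

The closest construction to ours is Zbinden's \emph{contraction space} \cite{Zb}, which Dru\c{t}u--Spriano--Zbinden have extended to path systems \cite{DSZ}. The idea of proving the theorem with a cone-off is hers. She joins two points when no geodesic between them has a long subsegment that is thin in all quadrangles, where ``long'' is measured by an auxiliary gauge function. Her argument passes through an equivalence between strong contraction and quadrangle contraction, which draws on \cite{ACGH} and on a theorem about subsegments of contracting geodesics.

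The proof below needs no walls, scales, gauges, or auxiliary notion of contraction, and thinness of triangles holds by definition. It quotes no outside results. The rung graph does not carry the median structure of the core, and we do not address the results of \cite{PZ} on general wall systems, injective spaces, or quasimorphisms. We do show in Section~\ref{sec:other} that Theorem~\ref{introthm:main} gives the harder implication of \cite[Thm~6.8]{PZ} for the core itself.

\subsection{Further discussion of the proof}

Each implication in Theorem~\ref{introthm:main} rests on one observation. Firstly, the ends of a rung lie on a sphere about a corner of the triangle, and the triangle joins them both inside and outside that sphere. These two routes can only come close near the ends of the rung, so a rung cannot make much progress along a strongly contracting quasigeodesic (Lemma~\ref{lem:bottleneck}). Secondly, rungs match points at \emph{equal} distance from a corner, so geodesics that diverge in $X$ give an upper bound on a Gromov product in $S$ (Lemma~\ref{lem:thin}). That bound yields strong contraction.

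The other two ingredients are standard, and are proved here for completeness. Lemma~\ref{lem:pass_close} is a form of the bounded geodesic image property \cite[Thm~7.1]{ACGH}. Proposition~\ref{prop:morse} is the usual proof of the Morse lemma \cite[III.H.1.6--1.7]{BH}, run with a preferred family of paths as in the ``guessing geodesics'' criterion \cite{MS,Bo}. Tripods and thin triangles go back to Gromov \cite{Gr}.

\section{Background on Gromov products and strong contraction} \label{sec:background}

Throughout, $(S,\dist)$ is a geodesic space. The notation $[x,y]$ always means a geodesic \emph{of $S$}, arbitrary unless one has been specified, and $B(x,r)$ is a closed ball of $S$. The \emph{Gromov product} is $(y|z)_x=\frac12(\dist(x,y)+\dist(x,z)-\dist(y,z))$. It is nonnegative and satisfies
\begin{equation} \label{eq:gromov}
(y|z)_x+(x|z)_y=\dist(x,y) \quad\text{and}\quad (y|z)_x\le\dist(x,[y,z]).
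\end{equation}

For $q\ge1$, a \emph{$q$--quasigeodesic} in a metric space is a map $\alpha$ from an interval $I$ of $\R$ or $\Z$ such that the distance from $\alpha(s)$ to $\alpha(t)$ always lies between $\frac1q|s-t|-q$ and $q|s-t|+q$. We also write $\alpha$ for the image. If $\alpha\subset S$, then $\pi_\alpha(x)$ denotes the set of points of $\alpha$ closest to $x$. As in \cite{PZ}, we assume that these sets are nonempty; this is automatic when $I\subset\Z$, and for geodesics with closed domain.

\begin{definition}[Strongly contracting]
For $D\ge1$, a quasigeodesic $\alpha\subset S$ is \emph{$D$--strongly contracting} if $\diam\pi_\alpha(B)\le D$ for every ball $B\subset S$ that misses $\alpha$.
\end{definition}

\begin{lemma} \label{lem:pass_close}
Let $\alpha:I\to S$ be a $D$--strongly contracting $q$--quasigeodesic, and choose $h:S\to I$ such that $\bar x=\alpha(h(x))$ lies in $\pi_\alpha(x)$ for all $x$. There exists $r=r(q,D)$ such that:
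\begin{enumerate}
\item if $\dist(x,y)\le1$, then $|h(x)-h(y)|\le r$;
\item if $t\in I$ has $h(x)\le t\le h(y)-r$, then every $[x,y]$ meets $B(\alpha(t),r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound $\ell=\dist(\bar x,\bar y)$ in two cases. Suppose that $\dist(x,y)\le1$. If both points are 1--close to $\alpha$ then $\ell\le3$, and otherwise $\ell\le D$.

Suppose instead that some $[x,y]$ stays at distance at least $3D$ from $\alpha$. Its length is at most $\dist(x,\alpha)+\ell+\dist(y,\alpha)$. We can therefore cut it into an initial piece of length at most $\dist(x,\alpha)-D$, a terminal piece of length at most $\dist(y,\alpha)-D$, and at most $\frac\ell{2D}+2$ pieces of length at most $2D$. Every piece lies in a ball missing $\alpha$, so $\ell\le D(\frac\ell{2D}+4)$.

In both cases $\ell\le8D$, and hence $|h(x)-h(y)|\le K$, where $K=q(8D+q)$. Setting $r=3D+2qK+q$ gives (1).

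For (2), moving along $[x,y]$ in steps of length at most 1, we find a point $w$ with $|h(w)-t|\le K$. Let $u$ be the first point of the subsegment $[w,y]$ that is $3D$--close to $\alpha$, or let $u=y$ if there is none. Either $u=w$ or the second case applies to $[w,u]$, so $|h(u)-t|\le2K<r$. Thus $u\ne y$, and so $\dist(u,\alpha(t))\le3D+\dist(\bar u,\alpha(t))\le r$.
\end{proof}

\section{Producing the hyperbolic space} \label{sec:hyperbolic}

We begin by spelling out Construction~\ref{constr:main}.

\begin{definition}[Rung] \label{def:rung}
Let $[x,y]$ and $[x,z]$ be geodesics, and suppose that $p\in[x,y]$ and $p'\in[x,z]$ have $\dist(x,p)=\dist(x,p')\le(y|z)_x$. Every geodesic from $p$ to $p'$ is called a \emph{rung}.
\end{definition}

\subhead{The rung graph}
Let $X$ be the graph with vertex set $S$ in which distinct points $u,v$ are adjacent if they lie on a common rung or have $\dist(u,v)\le1$. We write $\Dist$ for the graph metric on its vertices, and $N_k(A)$ for the closed $k$--neighbourhood of $A\subset S$ \emph{with respect to $\Dist$}.

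\medskip

Isometries of $S$ preserve the set of rungs, so they act on $X$, and $\pi:S\to X$ is equivariant. It is coarsely Lipschitz because $\Dist\le\dist+1$. Note that every geodesic of $S$ can be traversed in steps of $\Dist$--length at most 1.

\begin{lemma}[Thinness] \label{lem:thin}
The following hold for all $a,b,x,y\in S$ and all choices of geodesics.
\begin{enumerate}
\item If $\Dist(a,b)\le1$, then $[a,b]\subset N_1(a)$.
\item $[a,b]\subset N_1([a,y]\cup[b,y])$.
\item If $\dist(a,b)\le(x|y)_a$, then $[a,b]\subset N_2([a,x]\cup[b,y])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear if $\dist(a,b)\le1$. If $a$ and $b$ lie on a rung, then replacing the subsegment between them by $[a,b]$ produces another rung.

Let $m\in[a,b]$. By \eqref{eq:gromov}, either $\dist(b,m)\le(a|y)_b$ or $\dist(a,m)\le(b|y)_a$. In the first case a rung joins $m$ to $[b,y]$. In the second a rung joins $m$ to the point $m'\in[a,y]$ with $\dist(a,m')=\dist(a,m)$. This proves (2). Under the assumption of (3) we have $\dist(a,m')\le(x|y)_a$, so a further rung joins $m'$ to $[a,x]$.
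\end{proof}

\begin{proposition}[Morse lemma] \label{prop:morse}
For each $q$ there exists $M=M(q)$, independent of $S$, such that if $\alpha$ is a $q$--quasigeodesic of $(S,\Dist)$ from $a$ to $b$, then $[a,b]\subset N_M(\alpha)$ and $\alpha\subset N_M([a,b])$ for every $[a,b]$.
\end{proposition}

\begin{proof}
If $\beta$ is an edge path in $X$ from $u$ to $v$ of length at most $2^k$, then every $[u,v]$ lies in $N_{k+1}(\beta)$. Indeed, this is Lemma~\ref{lem:thin}(1) for $k=0$, and it follows inductively by halving $\beta$ and applying Lemma~\ref{lem:thin}(2).

The function $\Dist(\cdot,\alpha)$ is bounded and integer-valued on $[a,b]$. Let $R$ be its maximum, attained at $m$. If $\Dist(m,a)\le2R$, then set $u=a$. Otherwise let $u\in[a,b]$ be a point between $a$ and $m$ with $\Dist(m,u)=2R$. Choose $v$ between $m$ and $b$ in the same way. Join each of $u$ and $v$ to $\alpha$ by a shortest edge path. These paths have length at most $R$, stay at distance at least $R$ from $m$, and end in $N_{3R}(m)$. The parameters of their endpoints on $\alpha$ therefore differ by at most $q(6R+q)$. Connect those endpoints by following $\alpha$ in parameter steps of size at most 1, interpolating with geodesic edge paths. We obtain an edge path from $u$ to $v$ that stays at distance at least $R-q$ from $m$ and has length at most $n=2R+2q(q(6R+q)+1)$. Hence $R-q\le\log_2n+2$, which bounds $R$ in terms of $q$.

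Now consider a point $\alpha(t)$. It cuts $\alpha$ into two parts, one containing $a$ and the other containing $b$, whose $R$--neighbourhoods cover $[a,b]$. Stepping along $[a,b]$, we find $t'\le t\le t''$ with $\alpha(t')\in N_R([a,b])$ and $\Dist(\alpha(t'),\alpha(t''))\le2R+1$. Thus $t-t'\le q(2R+1+q)$, which bounds $\Dist(\alpha(t),[a,b])$ in terms of $q$.
\end{proof}

\begin{corollary} \label{cor:hyperbolic}
The graph $X$ is $\delta$--hyperbolic for a universal constant $\delta$.
\end{corollary}

\begin{proof}
Compare a triangle of geodesic edge paths in $X$ with a geodesic triangle in $S$ that has the same corners. By Proposition~\ref{prop:morse} and Lemma~\ref{lem:thin}(2), each vertex of the former is $(2M(1)+1)$--close to the union of the other two sides.
\end{proof}

\section{Strongly contracting quasigeodesics} \label{sec:contracting}

It remains to determine which quasigeodesics survive in $X$. The following lemma is what stops rungs from collapsing too much.

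\begin{lemma}[Bottlenecks] \label{lem:bottleneck}
If $u$ and $v$ lie on a common rung, then there is a set $F\supset\{u,v\}$ of at most seven points with the following property. Suppose that $F=F^-\sqcup F^+$, with $u\in F^-$ and $v\in F^+$. If every geodesic from $F^-$ to $F^+$ meets the ball $B=B(m,r)$, then $\dist(m,F)\le3r$.
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def:rung}, labelled so that $p,u,v,p'$ occur in that order along the rung. Let $F=\{x,y,z,p,p',u,v\}$ and $\ell=\dist(x,p)$. All geodesics below are subsegments of the rung or of the sides of the triangle $xyz$. Observe that every piecewise geodesic from $u$ to $v$ with corners in $F$ has a piece from $F^-$ to $F^+$, and so meets $B$.

Suppose that $\dist(m,F)>3r$. The segment $[u,v]$ meets $B$. Hence $[p,u]$ does not, for otherwise $u$ would lie on a geodesic between two points of $B$, giving $\dist(m,u)\le2r$. Similarly, $[v,p']$ misses $B$. Applying the observation to the routes $u,p,x,p',v$ and $u,p,y,z,p',v$, we find points
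\[
e\in B\cap\big([p,x]\cup[x,p']\big) \quad\text{and}\quad e'\in B\cap\big([p,y]\cup[y,z]\cup[z,p']\big).
\]
Since $\ell\le(y|z)_x\le\dist(x,[y,z])$, we have $\dist(x,e')\ge\ell$, and so $\dist(x,e)\ge\ell-2r$. Thus $e$ is $2r$--close to $p$ or $p'$, which contradicts $\dist(m,F)>3r$.
\end{proof}

Together with Corollary~\ref{cor:hyperbolic}, the next result completes the proof of Theorem~\ref{introthm:main}.

\begin{theorem} \label{thm:main}
Let $\alpha:I\to S$ be a $q$--quasigeodesic in a geodesic space $S$.
\begin{enumerate}
\item If $\alpha$ is $D$--strongly contracting, then $\pi\alpha$ is a $\nu$--quasigeodesic, where $\nu=\nu(q,D)$.
\item If $\pi\alpha$ is a $\nu$--quasigeodesic, then $\alpha$ is $D$--strongly contracting, where $D=D(q,\nu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $h$ and $r$ from Lemma~\ref{lem:pass_close}, and fix an integer $E>q(6r+q)$. We show that $|h(u)-h(v)|\le14E$ whenever $u$ and $v$ are adjacent in $X$. If $\dist(u,v)\le1$, then this follows from Lemma~\ref{lem:pass_close}(1).

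Suppose that $u$ and $v$ lie on a rung and $h(v)>h(u)+14E$. Let $F$ be as in Lemma~\ref{lem:bottleneck}. Each of the at most seven numbers in $h(F)$ is at distance less than $E$ from at most one of the eight parameters $h(u),h(u)+2E,\dots,h(u)+14E$. Hence one of these parameters, $t$, has $|t-h(w)|\ge E$ for all $w\in F$. Partition $F$ according to the sign of $h-t$. By Lemma~\ref{lem:pass_close}(2), every geodesic between the two parts meets $B(\alpha(t),r)$, so some $w\in F$ has $\dist(w,\alpha(t))\le3r$. But then $\dist(\bar w,\alpha(t))\le6r$, which gives the contradiction $|t-h(w)|\le q(6r+q)<E$.

Thus $h$ is $14E$--Lipschitz with respect to $\Dist$. Since $|h(\alpha(s))-s|\le q^2$ for all $s\in I$, we get $|s-t|\le14E\Dist(\alpha(s),\alpha(t))+2q^2$. The upper bound on $\Dist(\alpha(s),\alpha(t))$ comes from $\Dist\le\dist+1$.

\medskip

(2) We may assume that $\nu=q$. Let $M=M(q)$ be given by Proposition~\ref{prop:morse}. For each $x\in S$, choose a point $x^*=\alpha(\tau(x))$ of $\alpha$ that is $\Dist$--closest to $x$. If $w$ lies on a geodesic edge path from $x$ to $x^*$, then $x^*$ is also $\Dist$--closest to $w$, so $\Dist(m,x^*)\le2\Dist(m,w)$ for all $m\in\alpha$. Applying Proposition~\ref{prop:morse} to that edge path yields
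\begin{equation} \label{eq:far}
\Dist(m,[x,x^*])\,\ge\,\tfrac12\Dist(m,x^*)-M \quad\text{for all }m\in\alpha.
\end{equation}
Fix an integer $T>q(4M+6+q)$, and let $C=8qT+4q+2$.

\smallskip\noindent\underline{Claim:} If $\dist(x,y)\le\dist(x,\alpha)$, then $\Dist(x^*,y^*)\le C$.\smallskip

This is clear if $|\tau(x)-\tau(y)|\le2T$, so after possibly reversing $\alpha$ we may assume that $\tau(y)>\tau(x)+2T$. Let
\[
a=x^*, \qquad m=\alpha(\tau(x)+T), \qquad b=\alpha(\tau(x)+2T).
\]
By the choice of $T$, the point $m$ is at $\Dist$--distance more than $4M+6$ from $a$, and from the part of $\alpha$ between $b$ and $y^*$. By \eqref{eq:far} and Proposition~\ref{prop:morse}, it is therefore at $\Dist$--distance more than $M+3$ from each of $[a,x]$, $[b,y^*]$, and $[y^*,y]$. Lemma~\ref{lem:thin}(2) then gives $\Dist(m,[b,y])>M+2$. On the other hand, $m\in N_M([a,b])$. Hence $[a,b]$ is not contained in $N_2([a,x]\cup[b,y])$, and Lemma~\ref{lem:thin}(3) shows that
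\[
(x|y)_a\,<\,\dist(a,b)\,\le\,2qT+q.
\]
As $\dist(x,y)\le\dist(x,a)$, we have $\dist(a,y)\le2(x|y)_a$. Consequently $\Dist(a,y^*)\le2\Dist(a,y)\le4(x|y)_a+2\le C$, proving the claim.

Finally, let $B$ be a ball with centre $x$ that misses $\alpha$, let $y\in B$, and let $z\in\pi_\alpha(y)$. The claim applies to both $(x,y)$ and $(y,z)$, and $z^*=z$, so $\Dist(x^*,z)\le2C$. Thus $\pi_\alpha(B)$ has $\Dist$--diameter at most $4C$. Because $\alpha$ is a $q$--quasigeodesic for both metrics, the $\dist$--diameter of $\pi_\alpha(B)$ is at most $q^2(4C+q)+q$.
\end{proof}

\section{Group actions} \label{sec:groups}

An isometry $g$ of $S$ is \emph{strongly contracting} if $n\mapsto g^ns$ is a strongly contracting quasigeodesic for some $s\in S$. An isometric action of $G$ on $S$ is \emph{proper} if $\{g\in G:\dist(s,gs)\le R\}$ is finite for all $s$ and $R$.

\begin{definition}[WPD]
An element $g\in G$ is \emph{WPD} on $X$ if, for some vertex $a$ and every $\eps>0$, there exists $n>0$ such that only finitely many elements of $G$ move both $a$ and $g^na$ by a $\Dist$--distance of at most $\eps$.
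\end{definition}

\begin{corollary} \label{cor:wpd}
An isometry of $S$ is strongly contracting if and only if it is loxodromic on $X$. If $G$ acts properly on $S$, then every such element of $G$ is WPD.
\end{corollary}

\begin{proof}
The map $n\mapsto g^ns$ is always $\dist$--Lipschitz, and $\Dist\le\dist+1$. If it is a quasigeodesic of $X$, it is therefore one of $S$. The first statement now follows from Theorem~\ref{thm:main}.

Given $a\in S$ and $\eps>0$, let $k=\eps+M(1)$, and choose $b=g^na$ with $\Dist(a,b)>2k+5$. Suppose that $f\in G$ moves both $a$ and $b$ by at most $\eps$ in $X$. By Proposition~\ref{prop:morse}, we have $[a,fa]\subset N_k(a)$ and $[b,fb]\subset N_k(b)$. The sets $N_{k+2}(a)$ and $N_{k+2}(b)$ are more than 1 apart, so they cannot cover $[a,b]$. Lemma~\ref{lem:thin}(3) therefore gives $(fa|fb)_a<\dist(a,b)$, and by \eqref{eq:gromov},
\[
\dist(a,fa)\,=\,(fa|fb)_a+(a|fb)_{fa}\,<\,\dist(a,b)+\dist(fa,fb)\,=\,2\dist(a,b).
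\]
By properness, there are only finitely many such $f$.
\end{proof}

The argument uses nothing about $b$ except that it is far from $a$. It thus shows that the action on $X$ is \emph{non-uniformly acylindrical}, as Zbinden proved for the contraction space \cite{Zb}.

\begin{definition}[Morse, stable]
A quasigeodesic $\alpha$ is \emph{Morse}, with gauge $\mu$, if for each $q$, all $q$--quasigeodesics with endpoints on $\alpha$ stay $\mu(q)$--close to $\alpha$. A finitely generated subgroup $H$ of a finitely generated group $G$ is \emph{stable} if it is undistorted and the geodesics of $G$ between points of $H$ are uniformly Morse.
\end{definition}

For the last application we use two standard facts, in which the gauges obtained depend only on the constants and gauges given. Firstly, strongly contracting quasigeodesics are Morse \cite[Thm~1.4]{ACGH}. Secondly, if $\phi$ is a quasiisometry of geodesic spaces and $\alpha$ is a Morse quasigeodesic from $a$ to $b$, then every geodesic from $\phi(a)$ to $\phi(b)$ is Morse (see \cite[\S2]{CS}).

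\begin{corollary} \label{cor:stable}
Suppose that for each gauge $\mu$ there exists $D$ such that all $\mu$--Morse geodesics of $S$ are $D$--strongly contracting, and let $G$ act properly coboundedly on $S$. A finitely generated subgroup $H<G$ is stable if and only if its orbit maps to $X$ are quasiisometric embeddings.
\end{corollary}

\begin{proof}
Orbit maps $G\to S$ are quasiisometries, by the \v{S}varc--Milnor lemma. If $H$ is stable, then geodesics of $S$ between points of an orbit $Hs$ are uniformly Morse, hence uniformly strongly contracting. By Theorem~\ref{thm:main}(1), $\pi$ is a quasiisometric embedding on $Hs$. As $H$ is undistorted, so is $H\to X$.

Conversely, if $H\to X$ is a quasiisometric embedding, then so is the Lipschitz map $H\to S$, because $\Dist\le\dist+1$. Thus $H$ is undistorted, and its word geodesics map to uniform quasigeodesics of both $S$ and $X$. By Theorem~\ref{thm:main}(2), these are uniformly strongly contracting in $S$. The two facts above now show that $H$ is stable.
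\end{proof}

\section{Other directions} \label{sec:other}

\subhead{The hyperbolic core}
Suppose that $\phi:S\to Y$ is coarsely Lipschitz and sends rungs to uniformly bounded sets. Then $\phi$ is Lipschitz with respect to $\Dist$. By Theorem~\ref{thm:main}(2), every quasigeodesic of $S$ that remains a quasigeodesic in $Y$ is quantitatively strongly contracting.

This applies to the hyperbolic core. In the notation of \cite[\S5.2, \S6]{PZ}, its metric is $\sum_R\lambda_R\dist_R$, where $\sum_RR\lambda_R<\infty$, and $\dist_R(u,v)$ is the greatest length $n$ of a chain of walls that separates $u$ from $v$ and is induced by an $R$--chain of curtains. Given such a chain, let $h(w)$ count its walls separating $w$ from $u$. Curtains have thickness at least 1, so $|h(w)-h(w')|\le\dist(w,w')+2$. By the definition of an $R$--chain, for $0<t<n$ there is a ball $B(m,R)$ with $h(m)=t$ that meets every geodesic from $\{h\le t-2\}$ to $\{h\ge t+2\}$.

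Now let $u$ and $v$ lie on a rung, let $F$ be as in Lemma~\ref{lem:bottleneck}, and set $E=3R+3$. If $n>14E+1$, then some $t\in\{1,1+2E,\dots,1+14E\}$ is at distance at least $E$ from $h(F)$. The corresponding $m$ has $\dist(m,F)\ge E-2>3R$, contradicting Lemma~\ref{lem:bottleneck}. Hence $\dist_R(u,v)\le42R+43$, and rungs are uniformly bounded in the core. This recovers the converse direction of \cite[Thm~6.8]{PZ} for the core itself.

\subhead{Path systems}
The contraction spaces of \cite{DSZ} are defined for systems of quasigeodesics, whereas rungs rely on the exact identity in \eqref{eq:gromov}. Is there a notion of rung for a path system that gives a similarly short treatment of those spaces?

\end{document}
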